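\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\T}{\mathbb T^3}
\newcommand{\I}{\mathbb I}
\newcommand{\K}{\mathbb K}
\newcommand{\D}{\mathcal D}
\newcommand{\e}{\varepsilon}
\newcommand{\err}{\mathfrak e}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Formation of Vacuum States]{Global Weak Solutions and Formation of Vacuum States for the Three-Dimensional Navier--Stokes--Korteweg Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
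For the Navier--Stokes--Korteweg equations with constant viscosity and capillarity, it has long been asked whether large data without symmetry have global weak solutions of finite energy, and whether vacuum can appear. We show that on the three-dimensional torus the system is flexible in its energy space. Every smooth initial state with positive density has infinitely many global weak solutions with bounded density, continuous velocity, bounded energy and finite dissipation. At every positive time their density vanishes on a dense set. These solutions gain energy. However, for a class of data with smooth positive density, which includes data of constant density, we obtain infinitely many global solutions that form vacuum in the same way and satisfy the energy equality for all time. For a set of data that is dense in the energy space, the same holds with the energy equality on an initial time interval. The proof is a convex integration in which the stress is carried by thin tubes of low density. Unlike oscillations of the velocity, these tubes cost arbitrarily little viscous dissipation.
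\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Systems of Navier--Stokes type treat a fluid as a continuum, and this description breaks down where the density vanishes. Two questions are therefore basic to their multidimensional theory:
\begin{itemize}
\item[(Q1)] \emph{Does a large initial state, with no symmetry, have a global weak solution of finite energy and finite dissipation?}
\item[(Q2)] \emph{Can such a solution reach vacuum although its initial density has a positive lower bound?}
\end{itemize}
We study both for the Navier--Stokes--Korteweg equations (\textbf{CNSK}) on $\T=\mathbb R^3/\mathbb Z^3$:
\begin{equation}\label{nsk}
\begin{cases}
\rho_t+\dv(\rho u)=0,\\
(\rho u)_t+\dv(\rho u\otimes u)+\nabla P(\rho)=\dv\mathbb S(u)+\kappa\dv\K(\rho),
\end{cases}
\end{equation}
with initial data $(\rho,u)|_{t=0}=(\rho_0,u_0)$. Here $\rho\ge0$ is the density, $u$ is the velocity, and
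\[
\mathbb S(u)=\mu(\nabla u+\nabla u^\top)+\lambda\dv u\,\I,\qquad
\K(\rho)=\tfrac12\big(\Delta\rho^2-|\nabla\rho|^2\big)\I-\nabla\rho\otimes\nabla\rho .
\]
The coefficients are constants with $\mu>0$, $2\mu+3\lambda\ge0$ and $\kappa>0$. The pressure is any function $P\in C([0,\infty))\cap C^\infty((0,\infty))$, for instance $A\rho^\gamma$ with $\gamma\ge1$. The function $H(\rho)=\rho\int_1^\rho P(s)s^{-2}ds$ is continuous up to $\rho=0$. The energy and the dissipation are
\[
E(\rho,u)=\int_{\T}\Big(\frac12\rho|u|^2+H(\rho)+\frac\kappa2|\nabla\rho|^2\Big)dx,\qquad
\D(u)=\int_{\T}\mathbb S(u):\nabla u\,dx .
\]
Classical solutions satisfy the energy equality
\begin{equation}\label{EE}
E(\rho,u)(t)+\int_0^t\D(u)\,ds=E(\rho_0,u_0).
\end{equation}

When $\kappa=0$, question (Q1) was settled for a range of $\gamma$ by Lions \cite{Lions} and Feireisl--Novotn\'y--Petzeltov\'a \cite{FNP}. As for (Q2), Hoff--Smoller \cite{HS} excluded vacuum in one dimension, while the radial solutions of Hoff \cite{Hoff} are allowed to contain a vacuum ball.

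The capillary model goes back to Korteweg; see Dunn--Serrin \cite{DuS} for its modern form. If the viscosity depends suitably on the density, an additional entropy controls second derivatives of $\rho$. This leads to the weak solutions of Bresch--Desjardins--Lin \cite{BDL} and Antonelli--Spirito \cite{AS}. When the capillarity is also tied to the viscosity, large strong solutions have recently been obtained \cite{HMZ,GHMZ}.

For constant coefficients this entropy is not available, and the energy bounds $\nabla\rho\otimes\nabla\rho$ only in $L^1$. Strong solutions exist for short times or small data \cite{HL,DD}. The compactness results of Danchin--Desjardins \cite{DD} and Haspot \cite{Has} assume control of the vacuum. Other works relax the notion of solution \cite{EGL} or the model \cite{OW}. The absence of a global existence theorem for weak solutions is pointed out by Bresch--Gisclon--Lacroix-Violet \cite[p.~981]{BGV}. The closest work to ours is that of Li--Qin--Zhu \cite{LQZ}. They construct global weak solutions for large radial data in $\mathbb R^2$ and $\mathbb R^3$, and prove that no vacuum ball opens in $\mathbb R^2$. They leave open both the problem without symmetry and (Q2) in three dimensions.

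Our approach is convex integration, introduced into fluid dynamics by De Lellis--Sz\'ekelyhidi \cite{DS1,DS2}. For the inviscid Korteweg system it was used by Donatelli--Feireisl--Marcati \cite{DFM}, who keep the density smooth and let the momentum oscillate. That is impossible when $\nabla u\in L^2$. For the same reason, the Navier--Stokes solutions of Buckmaster--Vicol \cite{BV} lie outside the class of finite dissipation, and non-uniqueness inside that class has been reached by other methods \cite{ABC,HWY}. We perturb the density instead. Three obstacles then arise:
\begin{itemize}
\item the velocity that transports the perturbation must remain close to the old one in $H^1$;
\item the Korteweg stress contains the second-order term $\Delta\rho^2$;
\item there is no free pressure to absorb errors, so the sign of the error stress must be kept pointwise.
\end{itemize}

We use the following notion of solution.

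\begin{definition}\label{weak}
A pair $(\rho,u)$ is a \emph{global weak solution} with data $(\rho_0,u_0)$ if
\begin{enumerate}
\item[(i)] $0\le\rho\in L^\infty((0,\infty)\times\T)\cap C([0,\infty);H^1)$, $u\in C([0,\infty);L^2)$, and $(\rho,u)(0)=(\rho_0,u_0)$;
\item[(ii)] $\sup_{t\geq0} E(\rho,u)(t)<\infty$ and $\nabla u\in L^2((0,\infty)\times\T)$;
\item[(iii)] system \eqref{nsk} holds in the sense of distributions on all of $(0,\infty)\times\T$.
\end{enumerate}
We say that it \emph{forms dense vacuum} if, for every $t>0$, the density $\rho(t,\cdot)$ has an upper semicontinuous representative that is positive almost everywhere and vanishes on a dense subset of $\T$.
\end{definition}

A solution that forms dense vacuum has $\operatorname{ess\,inf}_B\rho(t,\cdot)=0$ for every ball $B$ and every $t>0$. Our first theorem treats all smooth data.

\begin{theorem}\label{thm1}
Let $(\rho_0,u_0)\in C^\infty(\T)$ with $\rho_0>0$. Then \eqref{nsk} has infinitely many global weak solutions with these data that form dense vacuum. They satisfy $u\in C([0,\infty);H^1\cap C^0)$ and
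\[
E(\rho,u)(t)+\int_0^t\D(u)\,ds\le E(\rho_0,u_0)+C\min\{t,1\}\qquad\text{for all }t\geq0,
\]
where $C$ depends on the data and on the coefficients.
\end{theorem}

The second theorem shows that the energy equality prevents neither vacuum nor non-uniqueness.

\begin{theorem}\label{thm2}
Let $(\rho_0,u_*)\in C^\infty(\T)$ with $\rho_0>0$, and suppose that $(\rho_0,u_*)=(1,0)$ in some ball $B$. Let $\eta>0$ and $1\le p<2$. There is a radial field $w\in L^2$, supported in $B$ and smooth away from its centre, such that the data $(\rho_0,u_*+w)$ have infinitely many global weak solutions that form dense vacuum. Moreover, either of the following can be arranged:
\begin{enumerate}
\item[(i)] $\|w\|_{L^p}<\eta$, and all these solutions satisfy \eqref{EE} for every $t\ge0$;
\item[(ii)] $\|w\|_{L^2}<\eta$, and all these solutions satisfy \eqref{EE} on an interval $[0,T]$ with $T>0$.
\end{enumerate}
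\end{theorem}

\begin{remark}
Points have zero capacity, so the pairs $(\rho_0,u_*)$ in Theorem \ref{thm2} are dense in the energy space $\{\rho_0\ge0\}\subset H^1\times L^2$. Hence the data in (ii) are dense in the energy space, and those in (i) are dense in the topology of $H^1\times L^p$. The choice $(\rho_0,u_*)\equiv(1,0)$ answers (Q2) affirmatively with constant initial density and exact energy balance.
\end{remark}

\begin{remark}
Definition \ref{weak}, like that of \cite{LQZ}, does not include the energy inequality, and the solutions of Theorem \ref{thm1} violate it. In view of relative energy estimates \cite{GLT}, one expects this to be necessary for non-uniqueness from smooth data. Global existence with the energy inequality for \emph{every} initial state is not proved here.
\end{remark}

\begin{remark}
Our vacuum set is dense but has measure zero. We make no claim about open vacuum regions or about blow-up of classical solutions. The construction needs tubes in three independent directions and does not apply in two dimensions.
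\end{remark}

In \S\ref{s2} we introduce subsolutions, state an $h$-principle and explain the method. The profile of the tubes is estimated in \S\ref{s3}, and \S\ref{s4} inserts tubes into one space-time cell. The $h$-principle is proved in \S\ref{s5}, and Theorems \ref{thm1} and \ref{thm2} in \S\ref{s6}. Appendix \ref{app} contains three elementary lemmas.

\section{Reformulation and Main Strategy}\label{s2}

We write $\|\cdot\|_p$ for the norm of $L^p(\T)$ and $(\dv M)_i=\partial_jM_{ij}$. For smooth $\rho$,
\begin{equation}\label{K}
\K(\rho)=\big(\rho\Delta\rho+\tfrac12|\nabla\rho|^2\big)\I-\nabla\rho\otimes\nabla\rho,
\qquad \int_{\T}\tr\K(\rho)\,dx=-\frac52\|\nabla\rho\|_2^2 .
\end{equation}

\subsection{Reformulation}
Put $\Pi(\rho,u)=\rho u\otimes u+P(\rho)\I-\mathbb S(u)-\kappa\K(\rho)$. We add a symmetric stress $R$ to \eqref{nsk}:
\begin{equation}\label{sub}
\rho_t+\dv(\rho u)=0,\qquad (\rho u)_t+\dv\big(\Pi(\rho,u)+R\big)=0 .
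\end{equation}
The stresses that we can remove are those for which
\[
\nu(R):=\tfrac38\tr R-\lambda_{\max}(R)
\]
is positive. They form an open convex cone of positive definite matrices around $\I$; see Lemma \ref{cone}.

\begin{definition}
A \emph{subsolution} is a smooth solution $(\rho,u,R)$ of \eqref{sub} on $(0,\infty)\times\T$ such that $\rho>0$, $\int_0^1\D(u)\,ds<\infty$, and $\inf_{[t_0,\infty)\times\T}\nu(R)>0$ for every $t_0>0$. Its \emph{balance function} is
\[
F(t)=E(\rho,u)(t)+\int_0^t\D(u)\,ds+\frac15\int_{\T}\tr R(t,x)\,dx .
\]
\end{definition}

Both main theorems follow from the next one.

\begin{theorem}\label{hp}
Let $(\bar\rho,\bar u,\bar R)$ be a subsolution with balance function $F$, and let $\eta\in(0,1)$. Then \eqref{nsk} has a distributional solution on $(0,\infty)\times\T$, with
\[
\rho\in C((0,\infty);H^1),\qquad u\in C((0,\infty);H^1\cap C^0),\qquad 0\le\rho\le\bar\rho+\eta,
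\]
that forms dense vacuum and satisfies, for every $t>0$,
\begin{gather}
\|(\rho-\bar\rho)(t)\|_2+\|(u-\bar u)(t)\|_{H^1}+\|(u-\bar u)(t)\|_\infty\le\eta\,te^{-t},\label{close}\\
E(\rho,u)(t)+\int_0^t\D(u)\,ds=F(t).\label{bal}
\end{gather}
\end{theorem}

\subsection{Main strategy}

\subsubsection{Stress carried by tubes}
In the plane, a function can pass from $1$ at radius $1$ to $0$ at radius $e^{-L/2}$ with Dirichlet energy of order $1/L$. We multiply the density by such a profile around parallel lines with spacing $1/N$, and take $L=N^2/\sigma$. The density hardly changes in $L^2$, but the Korteweg stress acquires an anisotropic mean of order $\sigma$. This is the critical capacity scaling of Cioranescu--Murat \cite{CM}. The use of straight tubes in several directions is borrowed from the Mikado flows of Daneri--Sz\'ekelyhidi \cite{DaS}.

\subsubsection{Finite dissipation}
In a small cell the tubes travel with a constant velocity $v$ close to $u$. The new velocity gradient is then, to leading order, $|u-v|$ times the new density gradient. It is small in $L^2$, although the density gradient is not.

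\subsubsection{The sign of the stress}
The profile is chosen so that $\rho\Delta\rho$ leaves behind a positive pressure concentrated around the tubes. This pressure dominates the singular errors. A divergence-free tensor with logarithmic growth dominates the others.

\subsubsection{The source of energy}
A subsolution with constant balance function must pay for $R$ out of its own energy. We let a singular radial inflow come to rest. It releases more kinetic energy than is needed for the stress that stops it. The use of singular data for this purpose follows Sz\'ekelyhidi's treatment of the vortex sheet \cite{Sz}. Theorems \ref{thm1} and \ref{thm2} are viscous counterparts of results of Wiedemann \cite{W} and Sz\'ekelyhidi--Wiedemann \cite{SW} for the Euler equations.

\section{Uniform Estimates for the Tube Profile}\label{s3}

In this section $L\ge2$, $y\in[-\frac12,\frac12]^2$, $r=|y|$, and all constants are absolute. Integrals are over this square, and functions are extended periodically. Set
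\[
d^2=e^{1-L},\qquad q=r^2+d^2,\qquad z=1+\frac{\log q}{L},\qquad m=\frac1{L\sqrt q},\qquad\omega=1-\log q .
\]
Then $q<1$, $1/L\le z<1$ and $1\le\omega\le L$. Fix smooth radial functions $\psi,\psi_1\ge0$ with compact support in $\{r<\frac12\}$, such that $\psi\le1$, $\int\psi_1=1$, and $(\psi,\psi_1)=(1,0)$ for $r\le\frac14$. Define
\[
W_0=1-z^2,\qquad W=\psi W_0-\Big(\int\psi W_0\Big)\psi_1,\qquad n=-\psi\Delta W_0,\qquad b=L(n+\Delta W).
\]
Thus $\int W=0$ and $-\Delta W=n-b/L$.

\begin{lemma}\label{prof}
There is an absolute constant $b_*\ge1$ such that
\begin{gather}
-\frac CL\le W\le1,\quad W(0)=1-\frac1{L^2},\quad |W|\le\frac{C\omega}L,\quad|\nabla W|\le Cm,\quad|\nabla^2W|\le\frac C{Lq},\label{p1}\\
\max\{0,\,8m^2-CL^{-2}\}\le n\le16m^2,\qquad|b|\le b_*,\qquad|Wb|\le C/L.\label{p2}
\end{gather}
Moreover, $\int(m+m^2)\le C/L$, $\int\omega^2\le C$, and up to errors $O(L^{-2})$,
\begin{equation}\label{p3}
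\int n=\int\frac bL=\frac{8\pi}L,\qquad \int|\nabla W|^2=\int Wn=\frac{16\pi}{3L}.
\end{equation}
\end{lemma}

\begin{proof}
We have $0\le W_0\le\min\{1,2\omega/L\}$, $|\nabla^2W_0|\le C/(Lq)$ and
\[
\nabla W_0=-\frac{4zy}{Lq},\qquad-\Delta W_0=\frac{8(r^2+Lzd^2)}{L^2q^2}.
\]
Since $Lz=1+\log(q/d^2)\in[1,q/d^2]$, it follows that $8m^2\le-\Delta W_0\le16m^2$. For $r\ge\frac14$, the quantities $m$, $W_0$, $\nabla W_0$ and $\nabla^2W_0$ are $O(1/L)$. So is $\int\psi W_0$, and $b=0$ for $r\le\frac14$. This proves \eqref{p1} and \eqref{p2}. The bounds for $\int m$, $\int m^2$ and $\int\omega^2$ follow by direct integration.

The region $r\ge\frac14$ contributes $O(L^{-2})$ to $\int n$ and to $\int|\nabla W|^2$. On the disc $r\le\frac14$, the divergence theorem and the identity $dq/q=L\,dz$ give
\[
\int_{r\le1/4}n=\frac{8\pi zr^2}{Lq}\Big|_{r=1/4}=\frac{8\pi}L+O(L^{-2}),
\]
\[
\int_{r\le1/4}|\nabla W|^2=\frac{16\pi}{L^2}\int z^2\Big(1-\frac{d^2}q\Big)\frac{dq}q=\frac{16\pi}{3L}+O(L^{-2}).
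\]
Finally, $\int n=\int b/L$ and $\int Wn=\int|\nabla W|^2+\int Wb/L$.
\end{proof}

Let $G$ be smooth, radial, of mean zero and compactly supported in $\{r<\frac12\}$. We denote by $U[G]$ the radial solution of $\Delta U=G$ with compact support in this disc. It satisfies
\begin{equation}\label{pot}
\nabla U[G](y)=y\int_0^1\tau G(\tau y)\,d\tau=\frac y{r^2}\int_0^rsG(s)\,ds .
\end{equation}
In part (iii) below we identify the $y$-plane with $e^\perp\subset\mathbb R^3$, where $e$ is a unit vector, and $\I$ is the $3\times3$ identity.

\begin{lemma}\label{pots}
\begin{enumerate}
\item[(i)] $V=U[W]$ satisfies $|V|+|\nabla V|\le C/L$, $|\nabla^2V|\le C\omega/L$ and $|\nabla^3V|\le Cm$.
\item[(ii)] If $|G|\le C(m^2+1/L)$, then $U=U[G]$ satisfies $|\nabla U|\le Cm$ and $|U|\le C\omega/L$.
\item[(iii)] There is a function $U_0$ as in {\rm(ii)} such that
\[
\tfrac12|\nabla W|^2\I-\nabla W\otimes\nabla W-\big(\Delta U_0\,\I-\nabla^2U_0\big)
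=\tfrac12|\nabla W|^2e\otimes e+O\Big(\frac{m^2}L+\frac\omega{L^2}\Big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{1.} Write $\nabla V=y\,V_1(y)$ by \eqref{pot}. Since $q(\tau y)\ge\tau^2q(y)$, the bounds \eqref{p1} give $|V_1|\le C\omega/L$ and $|\nabla^jV_1|\le CL^{-1}q^{-j/2}$ for $j=1,2$. Part (i) follows because $r\omega\le C$ and $r\le\sqrt q$.

\textbf{2.} We have
\[
\int_0^rs\,m^2\,ds=\frac{\log(q/d^2)}{2L^2}\le\min\Big\{\frac1L,\frac{r^2}{L^2d^2}\Big\}.
\]
Using the first bound for $r\ge d$ and the second for $r\le d$, we get $|\nabla U|\le Cm$ from \eqref{pot}. Integration from $r$ to $\frac12$ gives the bound for $U$.

\textbf{3.} Let $k(r)=\int_r^{1/2}W'(s)^2s^{-1}ds$ and $U_0(r)=\int_r^{1/2}sk(s)\,ds$. Put $j=k-\frac12W'^2$. Then $j'=-W'\Delta W$, so
\[
|j|\le C\int_r^{1/2}m\Big(m^2+\frac1L\Big)ds\le C\Big(\frac{m^2}L+\frac\omega{L^2}\Big)\le Cm^2 .
\]
Also $U_0'/r=-k$, $U_0''=W'^2-k$ and $\Delta U_0=-2j$. Hence (ii) applies to $U_0$. The tensor on the left of (iii) is diagonal in cylindrical coordinates. Its radial, angular and axial entries are $j$, $j$ and $\frac12W'^2+2j$.
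\end{proof}

\section{Perturbation of a Subsolution in One Cell}\label{s4}

Let $(\rho,u,R)$ be a subsolution. A \emph{cell} is a set $Q=I\times B$, where $I\Subset(0,\infty)$ is an open interval and $B\subset\T$ is an open box with sides shorter than $1$. We identify $B$ with a box in $\mathbb R^3$. Fix a unit vector $e$, a vector $v\in\mathbb R^3$, numbers $a\in(0,1)$ and $\sigma>0$, and $\zeta\in C_c^\infty(Q)$ with $0\le\zeta\le1$. Set
\[
\chi=a\zeta^2,\qquad A=\I-\frac a3e\otimes e,\qquad M=\sup_Q|u-v| .
\]
In this section $C$ may depend on all these objects but not on $N$, and $C_0$ is an absolute constant. The symbol $o(1)$ refers to $N\to\infty$, uniformly in $(t,x)$.

\begin{lemma}\label{cell}
Assume that, for some $\nu_1>0$,
\begin{equation}\label{hyp}
\nu(R-sA)\ge\nu_1\quad\text{in }Q\qquad\text{whenever }|s|\le\kappa\sigma b_*\rho^2 .
\end{equation}
Then for large $N$ there are smooth solutions $(\rho_N,u_N,R_N)$ of \eqref{sub}, equal to $(\rho,u,R)$ outside a compact subset of $Q$, with the following properties.
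\begin{enumerate}
\item[(i)] $\nu(R_N)\ge\nu_1-o(1)$ in $Q$.
\item[(ii)] $(1-a)\rho-o(1)\le\rho_N\le\rho+o(1)$ and $\|\rho_N-\rho\|_2+\|u_N-u\|_2=o(1)$. At each time, every ball of radius $1/N$ in $B$ contains a point where $\rho_N\le(1-\chi)\rho+o(1)$.
\item[(iii)] $\|u_N-u\|_\infty\le(1-a)^{-1}M+o(1)$ and $\|\nabla(u_N-u)\|_2^2\le C_0(1-a)^{-4}\sigma|B|M^2+o(1)$.
\item[(iv)] Both $\|\nabla(\rho_N-\rho)\|_2^2$ and $\|\nabla\rho_N\|_2^2-\|\nabla\rho\|_2^2$ equal $\frac{16\pi}3\sigma\int\rho^2\chi^2dx+o(1)$.
\item[(v)] $\frac\kappa2\|\nabla\rho_N\|_2^2+\frac15\int\tr R_N\,dx=\frac\kappa2\|\nabla\rho\|_2^2+\frac15\int\tr R\,dx+o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We take $L=N^2/\sigma$, complete $e$ to an orthonormal basis $(e_1,e_2,e)$, and evaluate the functions of \S\ref{s3} at
\[
y=N\big(e_1\cdot(x-tv),\,e_2\cdot(x-tv)\big).
\]
Derivatives of these functions are always taken in $y$. The operators $\partial_e=e\cdot\nabla$ and $D_v=\partial_t+v\cdot\nabla$ annihilate functions of $y$. Errors will be measured by
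\[
\err=\frac\omega L+\zeta Nm+\frac{\zeta^2N^2m^2}L .
\]
We use repeatedly that $\omega/L\le1$ and $\chi+|\nabla\chi|\le C\zeta$.

\smallskip
\textbf{1. The new density and velocity.} Let $g=\rho\chi$, $\varphi=N^{-2}gV(y)$ and $h=\Delta\varphi$. Define
\[
\rho_N=\rho-h,\qquad\rho_Nu_N=\rho u-vh+\nabla D_v\varphi .
\]
The continuity equation holds because $D_vh=\Delta D_v\varphi$. Writing $\partial_t=D_v-v\cdot\nabla$, we find $(\rho_Nu_N-\rho u)_t=\dv\Gamma$ with the symmetric tensor
\[
\Gamma=(D_v^2\varphi)\I-v\otimes\nabla D_v\varphi-\nabla D_v\varphi\otimes v+h\,v\otimes v .
\]
Now $h=gW+h_1$, where $h_1=2N^{-1}\nabla g\cdot\nabla V+N^{-2}V\Delta g$. Also $D_v^k\varphi=N^{-2}(D_v^kg)V$. Lemma \ref{pots}(i) gives
\begin{equation}\label{h1}
\begin{gathered}
|h_1|+|\nabla D_v\varphi|\le\frac C{NL},\qquad|\nabla^2h_1|\le C\Big(\zeta Nm+\frac\omega L\Big),\\
|h|+|\nabla h_1|+|\nabla^2D_v\varphi|+|\Gamma|\le\frac{C\omega}L .
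\end{gathered}
\end{equation}
In particular
\begin{equation}\label{rhoN}
\rho_N=\rho(1-\chi W)+o(1),\qquad\nabla h=\rho\chi N\nabla W+O(\omega/L).
\end{equation}
By \eqref{p1}, this proves the pointwise statements in (ii); the required points lie on the lines $y\in\mathbb Z^2$. Next,
\[
u_N-u=\frac{(u-v)h+\nabla D_v\varphi}{\rho_N}.
\]
Hence $|u_N-u|\le C\omega/L$ and $|u_N-u|\le M/(1-a)+o(1)$. In the gradient of this formula, the terms that contain $\nabla h$ are $\rho_N^{-2}\big(\rho(u-v)+\nabla D_v\varphi\big)\otimes\nabla h$. The others are $O(\omega/L)$. Therefore
\begin{equation}\label{gradu}
|\nabla(u_N-u)|\le\Big(\frac{C_0M}{(1-a)^2}+o(1)\Big)\chi Nm+\frac{C\omega}L .
\end{equation}
By Lemmas \ref{prof} and \ref{avg},
\begin{equation}\label{ints}
\int_B\frac{\omega^2}{L^2}\,dx+\int_BNm\,dx=o(1),\qquad\int_BN^2m^2dx\le C_0\sigma|B|+o(1).
\end{equation}
This completes (ii) and (iii). Part (iv) follows from \eqref{rhoN}, \eqref{p3} and Lemma \ref{avg}, since $\int\nabla\rho\cdot\nabla h=-\int h\Delta\rho=o(1)$.

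\smallskip
\textbf{2. The new stress.} We shall set
\[
R_N=R-\Gamma-\big(\Pi(\rho_N,u_N)-\Pi(\rho,u)\big)+\Sigma_1+\Sigma_2+\Sigma_3,
\]
with symmetric divergence-free tensors $\Sigma_i$ compactly supported in $Q$. Then \eqref{sub} holds. The functions $\rho_N$, $1/\rho_N$ and $u_N$ are bounded in $Q$ uniformly in $N$. So \eqref{h1} and \eqref{gradu} give
\begin{equation}\label{RN}
R_N=R+\kappa\big(\K(\rho_N)-\K(\rho)\big)+\Sigma_1+\Sigma_2+\Sigma_3+O\Big(\frac\omega L+\zeta Nm\Big).
\end{equation}
This error, and all errors in Steps 3 and 4, are supported in $\supp\zeta$.

\smallskip
\textbf{3. The Korteweg stress.} Let $\tilde\rho=\rho-gW$, so that $\rho_N=\tilde\rho-h_1$. We have
\[
\nabla\tilde\rho=\nabla\rho-gN\nabla W+O(\omega/L),\qquad
\Delta\tilde\rho=\Delta\rho-gN^2\Delta W+O(\omega/L+\zeta Nm).
\]
Since $N^2/L=\sigma$, it follows that $|\nabla\tilde\rho|\le C(1+\zeta Nm)$ and $|\Delta\tilde\rho|\le C(1+\zeta^2N^2m^2)$. By \eqref{K} and \eqref{h1},
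\[
|\K(\rho_N)-\K(\tilde\rho)|\le C\big(|\nabla^2h_1|+|h_1||\Delta\tilde\rho|+|\nabla h_1||\nabla\tilde\rho|+|\nabla h_1|^2\big)\le C\err .
\]
We expand $\K(\tilde\rho)$ and use $-\Delta W=n-b/L$ together with $|Wb|\le C/L$. This gives
\begin{equation}\label{KN}
\begin{split}
\K(\rho_N)-\K(\rho)=\rho^2N^2\Big[&\chi(1-\chi W)\,n\,\I-\frac{\chi b}L\,\I\\
&+\chi^2\Big(\frac12|\nabla W|^2\I-\nabla W\otimes\nabla W\Big)\Big]+O(\err).
\end{split}
\end{equation}

\smallskip
\textbf{4. Two divergence-free corrections.} Let $\mathcal A$ and $\mathcal B$ be the operators of Lemma \ref{ops}. For a smooth function $c(t,x)$,
\begin{equation}\label{AB}
\begin{split}
\mathcal A\big(cU(y)\big)&=cN^2(\Delta U\,\I-\nabla^2U)+O\big(N|\nabla c||\nabla U|+|\nabla^2c||U|\big),\\
\mathcal B\big(cU(y)\big)&=cN^2\Delta U\,e\otimes e+O\big(N|\nabla c||\nabla U|+|\nabla^2c||U|\big).
\end{split}
\end{equation}
These errors are $O(\err)$ if $|\nabla c|\le C\zeta$ and $U$ is as in Lemma \ref{pots}(ii). Put
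\[
\Sigma_1=-\mathcal A(\kappa\rho^2\chi^2U_0).
\]
By Lemma \ref{pots}(iii), adding $\Sigma_1/\kappa$ to \eqref{KN} replaces the last term in the bracket by $\frac12\chi^2|\nabla W|^2e\otimes e$, up to $O(\err)$.

Next we redistribute the axial stress. Let
\[
\tau=\frac{a-\chi}{3-2\chi}\in\Big[0,\frac a3\Big],
\]
and define
\[
(c_1,c_2,c_3,c_4)=\Big(\frac{a\chi}3,\,-\frac{\chi^2}2,\,-\tau\chi,\,\tau\chi^2\Big),\qquad
(G_1,G_2,G_3,G_4)=\Big(\frac bL,\,|\nabla W|^2,\,n,\,Wn\Big).
\]
By \eqref{p3} and the choice of $\tau$,
\[
\sum_jc_j\int G_j\,dy=\frac{8\pi\chi}L\Big[\frac a3-\frac\chi3-\tau\Big(1-\frac{2\chi}3\Big)\Big]+O(L^{-2})=O(L^{-2}).
\]
Lemma \ref{pots}(ii) applies to $U_j=U\big[G_j-(\int G_j)\psi_1\big]$. Hence
\[
\Sigma_2:=\sum_j\mathcal B(\kappa\rho^2c_jU_j)=\kappa\rho^2N^2\sum_jc_jG_j\,e\otimes e+O(\err).
\]
Inserting $\Sigma_1$, $\Sigma_2$ and \eqref{KN} into \eqref{RN}, we arrive at
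\begin{equation}\label{main}
R_N=R-\kappa\sigma\rho^2\chi b\,A+\kappa\rho^2N^2\chi(1-\chi W)\,n\,(\I-\tau e\otimes e)+\Sigma_3+O(\err).
\end{equation}

\smallskip
\textbf{5. The cone condition.} Choose $\tilde\zeta\in C_c^\infty(Q)$ with $0\le\tilde\zeta\le1$ and $\tilde\zeta=1$ on $\supp\zeta$. Let $U_*=\psi q\log q$. The functions $U_*$ and $\nabla U_*$ are bounded, and $\nabla^2U_*=2\log q\,(\I-e\otimes e)+O(1)$. With $\e_N=(\log N)^{-1/2}$, formula \eqref{AB} gives
\[
\Sigma_3:=\frac{\e_N}4(\mathcal B-2\mathcal A)\big(N^{-2}\tilde\zeta U_*\big)=\e_N\tilde\zeta\omega\,\I+O(\e_N).
\]
Outside $\supp\zeta$ we have $R_N=R+\Sigma_3$, and so $\nu(R_N)\ge\nu_1-C\e_N$ in that part of $Q$.

On $\supp\zeta$ we apply the superadditive function $\nu$ to \eqref{main}. We use \eqref{hyp}, the lower bound for $n$ in \eqref{p2}, and
\[
1-\chi W\ge1-a,\qquad\nu(\I-\tau e\otimes e)\ge\frac{1-a}8 .
\]
This gives a constant $c>0$, independent of $N$, such that for large $N$
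\[
\nu(R_N)\ge\nu_1+c\,\zeta^2N^2m^2+\frac{\e_N\omega}8-C\zeta Nm-\frac{C\omega}L-C\e_N .
\]
Here the last term of $\err$ has been absorbed into the second term on the right. If $\zeta Nm\ge C/c$, the second term also absorbs $C\zeta Nm$. Otherwise $C\zeta Nm\le C'\min\{1,Nm\}$. Now $Nm\le\sigma N^{-1/2}$ where $q\ge1/N$, and $\omega\ge\log N$ where $q<1/N$. Thus
\[
\min\{1,Nm\}+\frac\omega L\le\frac{C\omega}{\log N}=C\e_N^2\,\omega .
\]
For large $N$ these terms are absorbed by $\e_N\omega/8$. This proves (i).

\smallskip
\textbf{6. The energy.} Each entry of $\Sigma_i$ is a sum of derivatives of compactly supported functions, so $\int\Sigma_i\,dx=0$. Take the trace of \eqref{RN} and integrate. By \eqref{K} and \eqref{ints} we obtain (v).
\end{proof}

\section{Global Weak Solutions Near a Subsolution}\label{s5}

\subsection{Reduction of the stress}
We now apply Lemma \ref{cell} on a grid. As in \cite{DS2}, the grid is staggered in time, so that the gain holds at every time.

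\begin{proposition}\label{step}
Let $c_0=1/(100b_*)$. Let $(\rho,u,R)$ be a subsolution, $J=[t_1,t_2]\subset(0,\infty)$, and $\delta>0$. There is a subsolution $(\rho',u',R')$ with the same balance function, such that $(\rho',u')=(\rho,u)$ for $t\notin J':=(t_1/2,2t_2)$ and the following hold.
\begin{enumerate}
\item[(i)] For all $t$, $\ \|\rho'-\rho\|_2+\|u'-u\|_{H^1}+\|u'-u\|_\infty\le\delta$ and $\rho'\le\rho+\delta$.
\item[(ii)] For $t\in J$, $\ \int\tr R'\,dx\le(1-c_0)\int\tr R\,dx$ and $\kappa\|\nabla(\rho'-\rho)\|_2^2\le\int\tr R\,dx$.
\item[(iii)] For $t\in J$, every ball of radius $\delta$ contains a point where $\rho'(t,\cdot)<\delta$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\nu_0=\inf_{[t_1/2,\infty)\times\T}\nu(R)>0$. We choose first $a\in[\frac12,1)$ close to $1$, then a small mesh size $\ell$ with $1/\ell\in\mathbb N$, and finally a large $N$.

\smallskip
\textbf{1. The cells.} Divide $\T$ into cubes of side $\ell$, and cut each cube into two equal boxes $B^0$ and $B^1$. Consider the cells
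\[
Q=\big((k+\tfrac i2)\ell,\,(k+1+\tfrac i2)\ell\big)\times B^i,\qquad k\in\mathbb Z,\quad i\in\{0,1\},
\]
whose time interval meets $J$. They are disjoint, and lie in $J'\times\T$ if $\ell$ is small. Choose $\zeta_Q=1$ on the closed concentric copy of $Q$ with all four sides halved. For each $t\in J$, every cube then contains a box, of relative volume $1/16$, on which some $\zeta_Q(t,\cdot)$ equals $1$.

Let $z_Q$ be the centre of $Q$, and let $e_Q$ be a unit eigenvector for the least eigenvalue of $R(z_Q)$. Set
\[
v_Q=u(z_Q),\qquad\sigma_Q=\frac{\tr R(z_Q)}{32\kappa b_*\rho(z_Q)^2}.
\]
For small $\ell$ we have $\kappa\sigma_Qb_*\rho^2\le\tr R(z_Q)/16$ in $Q$. By Lemma \ref{cone},
\[
\nu\big(R(z_Q)-s(\I-\tfrac13e_Q\otimes e_Q)\big)\ge\frac{\nu_0}2\qquad\text{for }|s|\le\frac{\tr R(z_Q)}{16}.
\]
The function $\nu$ is Lipschitz, and $R$ is bounded and uniformly continuous on $J'\times\T$. Hence \eqref{hyp} holds in every cell with $\nu_1=\nu_0/4$, provided $1-a$ and $\ell$ are small. We fix such an $a$ with $(1-a)\sup_{J'\times\T}\rho<\delta/2$. Applying Lemma \ref{cell} in all cells gives a triple $(\rho_N,u_N,R_N)$.

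\smallskip
\textbf{2. The gain.} In each cell $M\le C\ell$, and the numbers $\sigma_Q$ are bounded independently of $\ell$. By Lemma \ref{cell}(ii) and (iii),
\begin{equation}\label{usmall}
\|u_N-u\|_{H^1}+\|u_N-u\|_\infty\le C\ell+o(1),
\end{equation}
with $C$ independent of $\ell$. Together with Lemma \ref{cell}(ii), this gives (i) and (iii).

For $t\in J$ put $X(t)=\frac{16\pi}3\sum_Q\sigma_Q\int\rho^2a^2\zeta_Q^4\,dx$. We have $\frac14\le a^2\le1$, and $\rho$ and $\tr R$ are almost constant on each cube. So, for small $\ell$,
\[
\frac1{200\,b_*}\int\tr R\,dx\le\kappa X(t)\le\frac23\int\tr R\,dx .
\]
By Lemma \ref{cell}(iv) and (v), $\|\nabla(\rho_N-\rho)\|_2^2=X+o(1)$ and
\begin{equation}\label{gain}
\int\tr R_N\,dx=\int\tr R\,dx-\frac{5\kappa}2X+o(1)\le\Big(1-\frac1{80\,b_*}\Big)\int\tr R\,dx+o(1).
\end{equation}

\smallskip
\textbf{3. Restoring the balance.} Let $F$ and $F_N$ be the balance functions of the old and new triples. By Lemma \ref{cell}(ii), the kinetic and potential energies change by $o(1)$. Lemma \ref{cell}(v) and \eqref{usmall} then give $|F-F_N|\le C\ell+o(1)$ for all $t>0$, and $F=F_N$ for $t\le t_1/2$. Define
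\[
(\rho',u',R')=\big(\rho_N,\ u_N,\ R_N+\tfrac53(F-F_N)\I\big).
\]
The added term is smooth and constant in $x$. So \eqref{sub} still holds, and the balance function is $F$. For small $\ell$ and large $N$ we have $\nu(R')\ge\nu_0/8$ for $t\ge t_1/2$. Finally, (ii) follows from \eqref{gain} and the upper bound for $X$, because $\tr R\ge24\nu_0$ on $J\times\T$.
\end{proof}

\subsection{Proof of Theorem \ref{hp}}
Start from $(\rho^1,u^1,R^1)=(\bar\rho,\bar u,\bar R)$. Obtain $(\rho^{k+1},u^{k+1},R^{k+1})$ from $(\rho^k,u^k,R^k)$ by Proposition \ref{step}, with $J=J_k=[2^{-k},2^k]$ and
\[
\delta=\delta_k=2^{-k}\eta\,\min\Big\{\inf_{t\in J_k'}te^{-t},\ \mu_1,\dots,\mu_k\Big\},\qquad\mu_j:=\min_{J_j\times\T}\rho^j .
\]

\textbf{1. Convergence.} Let $J\subset(0,\infty)$ be compact. By Proposition \ref{step}(ii), $\sup_J\int\tr R^k\,dx$ decays geometrically. Since $R^k$ is positive definite, $R^k\to0$ in $C(J;L^1)$. By (i) and (ii), $\rho^k$ converges in $C(J;H^1)$ and $u^k$ converges in $C(J;H^1\cap C^0)$. The limit $(\rho,u)$ satisfies \eqref{close}, and $0<\rho^k\le\bar\rho+\eta$.

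These convergences allow us to pass to the limit in every term of \eqref{sub}, including $\nabla\rho^k\otimes\nabla\rho^k$. Hence $(\rho,u)$ solves \eqref{nsk}. They also give $E(\rho^k,u^k)(t)\to E(\rho,u)(t)$. Since $\|\nabla(u^k-\bar u)(t)\|_2\le te^{-t}$, dominated convergence yields $\int_0^t\D(u^k)\,ds\to\int_0^t\D(u)\,ds$. All the subsolutions have balance function $F$, so \eqref{bal} follows.

\textbf{2. Vacuum.} The continuous functions $\rho^k+\sum_{j\ge k}\delta_j$ decrease with $k$. Their pointwise limit is an upper semicontinuous representative of $\rho$, and it satisfies $\rho\le\rho^{k+1}+2^{-k}$. Fix $t>0$. By Proposition \ref{step}(iii), for all large $k$ every ball of radius $2^{-k}$ contains a point where $\rho(t,\cdot)<2^{1-k}$. Thus each set $\{\rho(t,\cdot)<\e\}$ is open and dense. By Baire's theorem, $\{\rho(t,\cdot)=0\}$ is dense.

Finally, $\|(\rho-\rho^k)(t)\|_2\le2^{1-k}\mu_k$, while $\rho^k(t,\cdot)\ge\mu_k$ for large $k$. So the zero set has measure at most $4^{1-k}$ for all large $k$. \qed

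\section{Formation of Vacuum States in Three Spatial Dimensions}\label{s6}

It remains to find subsolutions with the prescribed data and balance function.

\subsection{Completion of a short trajectory}
Let $(\rho^\flat,u^\flat,G^\flat)$ be a smooth solution of \eqref{sub} on $(0,t_1]\times\T$, with no sign condition on the symmetric stress $G^\flat$. Assume that $\rho^\flat$ is positive and bounded, that $\int_0^{t_1}\D(u^\flat)\,ds<\infty$, and that $(\rho^\flat,u^\flat)(t)\to(\rho_0,u_0)$ in $L^2$ as $t\downarrow0$, with $\rho_0$ smooth.

The means $\rho_*=\int\rho^\flat dx$ and $m_*=\int\rho^\flat u^\flat dx$ are constant. Fix a smooth $\vartheta(t)\in[0,1]$ that equals $1$ for $t\le t_1/2$ and $0$ for $t\ge3t_1/4$. With $\mathcal R$ from Lemma \ref{ops}, define
\begin{gather*}
\bar\rho=\vartheta\rho^\flat+(1-\vartheta)\rho_*,\qquad
\bar\rho\bar u=\vartheta\rho^\flat u^\flat+(1-\vartheta)m_*-\vartheta'\nabla\Delta^{-1}(\rho^\flat-\rho_*),\\
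G=\vartheta G^\flat-\mathcal R\big[(\bar\rho\bar u)_t+\dv\big(\Pi(\bar\rho,\bar u)+\vartheta G^\flat\big)\big].
\end{gather*}
The triple $(\bar\rho,\bar u,G)$ solves \eqref{sub} on $(0,\infty)\times\T$. It equals $(\rho^\flat,u^\flat,G^\flat)$ for $t\le t_1/2$ and $(\rho_*,m_*/\rho_*,0)$ for $t\ge t_1$. Set
\[
\Theta(t)=E(\bar\rho,\bar u)(t)+\int_0^t\D(\bar u)\,ds+\frac15\int\tr G\,dx-\frac{24}5\min_x\nu(G).
\]

\begin{lemma}\label{complete}
Let $F$ be smooth and bounded on $(0,\infty)$, with $F>\Theta$, $\liminf_{t\to\infty}(F-\Theta)>0$ and $F(0+)=E(\rho_0,u_0)$. Then there are infinitely many global weak solutions with data $(\rho_0,u_0)$ that form dense vacuum and satisfy \eqref{close} with $\eta=1$, and \eqref{bal}.
\end{lemma}

\begin{proof}
Let $\bar R=G+c(t)\I$, where the smooth function $c$ is chosen so that the balance function is $F$. Then
\[
\min_x\nu(\bar R)=\min_x\nu(G)+\frac c8=\frac5{24}(F-\Theta).
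\]
So $(\bar\rho,\bar u,\bar R)$ is a subsolution, and Theorem \ref{hp} gives a solution for each $\eta\in(0,1)$.

By \eqref{close}, $\nabla u\in L^2((0,\infty)\times\T)$ and $(\rho,u)(t)\to(\rho_0,u_0)$ in $L^2$ as $t\downarrow0$. Since $\rho$ is bounded, the kinetic and potential energies converge to their initial values. Then \eqref{bal} gives $\|\nabla\rho(t)\|_2\to\|\nabla\rho_0\|_2$, and so $\rho(t)\to\rho_0$ in $H^1$. Thus Definition \ref{weak} is satisfied.

None of these solutions has $\rho(1)=\bar\rho(1)$, because $\bar\rho(1)$ has a positive lower bound. Letting $\eta\to0$ in \eqref{close} therefore gives infinitely many of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $m_0=\rho_0u_0$ and $m_1=-\dv\Pi(\rho_0,u_0)$. Define
\begin{equation}\label{taylor}
\begin{gathered}
\rho^\flat=\rho_0-t\dv m_0-\tfrac12t^2\dv m_1,\qquad\rho^\flat u^\flat=m_0+tm_1,\\
G^\flat=-\mathcal R\big[m_1+\dv\Pi(\rho^\flat,u^\flat)\big],
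\end{gathered}
\end{equation}
on an interval $[0,t_1]$ on which $\rho^\flat>0$. This triple solves \eqref{sub}, is smooth up to $t=0$, and has $G^\flat(0)=0$. Hence $\Theta(t)\le E(\rho_0,u_0)+C\min\{t,1\}$ for some $C>0$. Apply Lemma \ref{complete} with $F=E(\rho_0,u_0)+2C(1-e^{-t})$. The continuity of $u$ in $H^1\cap C^0$ at $t=0$ follows from \eqref{close}.
\end{proof}

\subsection{A radial inflow that comes to rest}
From now on $r=|x|$. Let $\alpha\in[\frac54,\frac32)$ and $r_0\in(0,\frac14]$. Let $\theta(r)=\theta_1(r/r_0)$, where $\theta_1$ is a fixed smooth cut-off with values in $[0,1]$, equal to $1$ on $[0,\frac12]$ and supported in $[0,1)$. Define
\[
w=\nabla(\theta r^{1-\alpha})\in L^2(\T).
\]

\begin{lemma}\label{inflow}
There are $\e\in(0,1)$ and $C_1>0$, independent of $\alpha$ and $r_0$, with the following property. Put
\[
t_1=\e(r_0/4)^{5/2},\qquad\ell(t)=(t/\e)^{1/(1+\alpha)} .
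\]
There is a smooth solution $(\rho^\sharp,u^\sharp,\pi\I)$ of \eqref{sub} on $(0,t_1]\times\T$ that equals $(1,0,0)$ for $r\ge r_0$ and has $(\rho^\sharp,u^\sharp)(t)\to(1,w)$ in $L^2$ as $t\downarrow0$. It satisfies
\[
\tfrac12\le\rho^\sharp\le\tfrac32,\qquad\pi\ge-C_1r_0^{-6}t,\qquad\int_0^{t_1}\D(u^\sharp)\,ds\le C_1,
\]
and
\begin{equation}\label{deficit}
E(\rho^\sharp,u^\sharp)(t)+\int_0^t\D(u^\sharp)\,ds+\int|\pi|\,dx\le E(1,w)-\Big(\frac1{3(3-2\alpha)}-C_1\Big)\ell^{3-2\alpha}.
\end{equation}
For fixed $r_0$, it is bounded in every $C^k([t_1/2,t_1]\times\T)$ uniformly in $\alpha$.
\end{lemma}

\begin{proof}
We drop the superscripts and identify radial fields with their radial components. All constants are independent of $\alpha$ and $r_0$. Note that $\ell\le r_0/4$ for $t\le t_1$.

\smallskip
\textbf{1. The ansatz.} For a radial pair that equals $(1,0)$ for $r\ge r_0$, we have $\dv\Pi(\rho,u)=\nabla\Lambda[\rho,u]$, where
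\begin{align*}
\Lambda[\rho,u]={}&\rho u^2+P(\rho)-P(1)-(2\mu+\lambda)\dv u-\kappa\big(\rho\Delta\rho-\tfrac12\rho_r^2\big)\\
&-2\int_r^{r_0}\big(\rho u^2+\kappa\rho_r^2\big)\frac{dr'}{r'} .
\end{align*}
So every radial potential $\Phi$ with $\Delta\Phi<1$ gives a solution of \eqref{sub} through
\[
\rho=1-\Delta\Phi,\qquad\rho u=\nabla\Phi_t,\qquad\pi=-\Phi_{tt}-\Lambda[\rho,u].
\]
Fix a smooth function $f_0$ on $[0,\infty)$ with $f_0=1+s^2$ for $s\le\frac12$, $f_0=2s$ for $s\ge1$, and $f_0'>0$ for $s>0$. Let
\[
f=f_0^{-(\alpha-1)/(\alpha+1)},\qquad\Psi(s)=\int_0^sf .
\]
Then $f(0)=1$, and $cs\le-f'(s)\le Cs$ on $[0,1]$ for some $c>0$. Let $\xi(s)$ be smooth, equal to $1$ for $s\le\frac12$ and to $0$ for $s\ge1$. With $\Lambda_0=\Lambda[1,w]$, we take
\[
\Phi=\e\theta r^2\Psi(s)-\frac{t^2}2\xi(s)\Lambda_0(r),\qquad s=\frac t{\e r^{1+\alpha}}=\Big(\frac\ell r\Big)^{1+\alpha}.
\]

\smallskip
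\textbf{2. The core $r\le\ell$.} For $s\ge1$ we have $\Psi=k_1+k_2s^{2/(1+\alpha)}$ with constants $k_1,k_2$. Hence $\Phi=\e k_1r^2+\e k_2\ell^2$ in the core. Thus $\Phi$ is smooth at $x=0$ for $t>0$. In the core $u=0$, and $\rho$ and $\pi$ equal their values at $r=\ell$. The uniform bounds on $[t_1/2,t_1]$ follow from this and the formula for $\Phi$.

\smallskip
\textbf{3. The region $\ell\le r\le r_0$.} Here $s\le1$. Write $X=O_*(Y)$ if $|(r\partial_r)^kX|\le C_kY$ for all $k$, with constants also independent of $\e\in(0,1)$. Since $\alpha>1$ and $r<1$, we have $w=O_*(r^{-\alpha})$ and $\Lambda_0=O_*(r^{-2\alpha})$. Using $t=\e sr^{1+\alpha}$, we get $\Phi=O_*(\e sr^2)$ and
\begin{align*}
\Phi_t&=\theta r^{1-\alpha}f-t\big(\xi+\tfrac12s\xi'\big)\Lambda_0=\theta r^{1-\alpha}+O_*(sr^{1-\alpha}),\\
\Phi_{tt}&=\e^{-1}\theta r^{-2\alpha}f'-\big(\xi+2s\xi'+\tfrac12s^2\xi''\big)\Lambda_0
=\e^{-1}\theta r^{-2\alpha}f'-\Lambda_0+O_*(sr^{-2\alpha}).
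\end{align*}
For small $\e$ it follows that $|\rho-1|\le\frac12$ and
\begin{equation}\label{sym}
\rho-1=O_*(\e s),\qquad u=w+O_*(sr^{-\alpha}).
\end{equation}
In $\Lambda[\rho,u]-\Lambda_0$, the inertial, pressure, viscous and capillary terms are of order $sr^{-2\alpha}$, $s$, $sr^{-1-\alpha}$ and $sr^{-2}$, respectively. All of these are $O(sr^{-2\alpha})$, and integration against $dr'/r'$ preserves this bound. Therefore
\[
\pi=\e^{-1}\theta r^{-2\alpha}|f'(s)|+O(sr^{-2\alpha}).
\]
We now fix $\e$ so small that $\pi\ge0$ for $r\le r_0/2$, and let constants depend on $\e$. Then $|\pi|\le Csr^{-2\alpha}$ for $r\ge\ell$. For $r\ge r_0/2$ this is at most $Cr_0^{-6}t$.

\smallskip
\textbf{4. The energy.} We have $\int_{\ell<r<r_0}sr^{-2\alpha}dx\le C\ell^{3-2\alpha}$. Together with Step 2, this gives $\int|\pi|\,dx\le C\ell^{3-2\alpha}$. By \eqref{sym}, the energy densities of $(\rho,u)$ and $(1,w)$ differ by $O(sr^{-2\alpha})$ for $r\ge\ell$. In the core, the potential energy changes by $O(\ell^3)$ and the kinetic energy drops by
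\[
\frac12\int_{r<\ell}|w|^2dx=\frac{|\mathbb S^2|\,(\alpha-1)^2}{2(3-2\alpha)}\,\ell^{3-2\alpha}\ge\frac{\ell^{3-2\alpha}}{3(3-2\alpha)},
\]
where $|\mathbb S^2|>12$ is the area of the unit sphere. Also $\D(u)\le C\ell^{1-2\alpha}$, so
\[
\int_0^t\D(u)\,ds\le C\ell^{2-\alpha}\le C\ell^{3-2\alpha}.
\]
This proves \eqref{deficit}. The convergence in $L^2$ as $t\downarrow0$ follows from \eqref{sym} and Step 2.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}
We may assume that $B$ is centred at the origin. Let $(\rho^\flat,u^\flat,G^\flat)$ be given by \eqref{taylor} for the data $(\rho_0,u_*)$. In $B$ we have $(\rho^\flat,u^\flat)=(1,0)$ and $\dv G^\flat=0$. Take $r_0$ smaller than the radius of $B$, and so small that $\rho^\flat>0$ up to the time $t_1$ of Lemma \ref{inflow}. Since the equations are local,
\[
\big(\rho^\flat+\rho^\sharp-1,\ u^\flat+u^\sharp,\ G^\flat+\pi\I\big)
\]
solves \eqref{sub} on $(0,t_1]\times\T$, with initial data $(\rho_0,u_*+w)$. Let $E_0$ be the energy of these data, and let $\Theta$ be the function associated with this triple in Lemma \ref{complete}. Since $|G^\flat|\le Ct$, Lemma \ref{inflow} gives
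\begin{equation}\label{theta}
\begin{aligned}
\Theta(t)&\le E_0-\Big(\frac1{3(3-2\alpha)}-C_1\Big)\ell(t)^{3-2\alpha}+C_2t&&\text{for }t\le t_1/2,\\
\Theta(t)&\le C_2&&\text{for }t\ge t_1/2 .
\end{aligned}
\end{equation}
Here $C_2$ depends on $r_0$ and on $(\rho_0,u_*)$, but not on $\alpha$.

\smallskip
\textbf{1. Proof of (i).} For $p<2$ we have $\|w\|_p\le C_pr_0^{3/p-3/2}$, uniformly in $\alpha$. Fix $r_0$ so that this is less than $\eta$. As $\alpha\uparrow\frac32$, both $E_0$ and $1/(3-2\alpha)$ tend to infinity. Moreover $t=\e\ell^{1+\alpha}\le\ell^{3-2\alpha}$ for $t\le t_1$. So for $\alpha$ close to $\frac32$, \eqref{theta} gives $\Theta<E_0$ on $(0,\infty)$ and $C_2<E_0$. Apply Lemma \ref{complete} with $F\equiv E_0$. Then \eqref{bal} is the energy equality \eqref{EE}.

\smallskip
\textbf{2. Proof of (ii).} First fix $\alpha$ with $3(3-2\alpha)C_1<1$. Then fix $r_0$ so small that $\|w\|_2<\eta$. Since $t=o(\ell^{3-2\alpha})$ as $t\downarrow0$, \eqref{theta} gives $\Theta<E_0$ on some interval $(0,2T]$. Choose a smooth nondecreasing $F$ that equals $E_0$ on $(0,T]$ and $\max\{E_0,\sup\Theta\}+1$ on $[2T,\infty)$. Lemma \ref{complete} completes the proof. \qed

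\appendix
\section{Some Basic Lemmas}\label{app}

The first lemma describes the cone of admissible stresses.

\begin{lemma}\label{cone}
The function $\nu$ is Lipschitz, positively homogeneous and superadditive on symmetric $3\times3$ matrices. It satisfies $\nu(R+c\I)=\nu(R)+c/8$, and $\nu(\I-\tau e\otimes e)=(1-3\tau)/8$ for $\tau\ge0$ and $|e|=1$.

If $\nu(R)>0$, then $R$ is positive definite and $\tr R\ge24\nu(R)$. If moreover $e$ is a unit eigenvector for the least eigenvalue of $R$, then
\[
\nu\big(R-s(\I-\tfrac13e\otimes e)\big)\ge\tfrac12\nu(R)\qquad\text{for all }s\le\tfrac1{16}\tr R .
\]
\end{lemma}

\begin{proof}
The first assertions follow from the sublinearity of $\lambda_{\max}$ and direct computation. Let $r_1\ge r_2\ge r_3$ be the eigenvalues of $R$. Since $r_1\ge\frac13\tr R$, we have $\nu(R)\le\frac1{24}\tr R$. If $\nu(R)>0$, then $r_3\ge\tr R-2r_1>\frac14\tr R>0$. Finally,
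\[
\nu\big(R-s(\I-\tfrac13e\otimes e)\big)=\min\big\{\nu(R),\ \tfrac38\tr R-r_3-\tfrac s3\big\}.
\]
The second entry is at least $\frac1{48}\tr R\ge\frac12\nu(R)$, because $r_3\le\frac13\tr R$.
\end{proof}

The next lemma collects the classical stress functions of elasticity and a right inverse of the divergence. Each identity follows by differentiation.

\begin{lemma}\label{ops}
For a smooth function $\Phi$ and a unit vector $e$, the symmetric tensors
\[
\mathcal A\Phi=\Delta\Phi\,\I-\nabla^2\Phi,\qquad
\mathcal B\Phi=\Delta\Phi\,e\otimes e-e\otimes\nabla\partial_e\Phi-\nabla\partial_e\Phi\otimes e+\partial_e^2\Phi\,\I
\]
are divergence free. For a smooth vector field $f$ of mean zero on $\T$, let $X=\Delta^{-1}f$. Then $\mathcal Rf=\nabla X+\nabla X^\top-\dv X\,\I$ is symmetric and $\dv\mathcal Rf=f$.
\end{lemma}

The last lemma is the usual averaging estimate, with a constant that involves only the $L^1$ norm of the profile.

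\begin{lemma}\label{avg}
Let $y=y(t,x)$ be as in \S\ref{s4}, $G\in L^1(\mathbb R^2/\mathbb Z^2)$, $B\subset\mathbb R^3$ a box, and $c\in C_c^1(B)$. Then
\[
\int_B|G(y)|\,dx\le\Big(|B|+\frac CN\Big)\|G\|_{L^1},\qquad
\Big|\int_BcG(y)\,dx-\int_Bc\,dx\int G\,dy\Big|\le\frac CN\|\nabla c\|_\infty\|G\|_{L^1},
\]
where $C$ depends only on $B$.
\end{lemma}

\begin{proof}
Cover $B$ by cubes of side $1/N$ with edges parallel to $e_1,e_2,e$. On each of them, $G(y)$ and $|G(y)|$ have averages $\int G\,dy$ and $\|G\|_{L^1}$. The oscillation of $c$ on each cube is at most $\sqrt3\,\|\nabla c\|_\infty/N$.
\end{proof}

\end{document}
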